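\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title{On Model Identification and Out-of-Sample Prediction of PCR:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the model identification theorem of Agarwal, Shah, and Shen for principal component regression (PCR) with noisy and missing covariates. The proof combines a classical pseudoinverse identity with one net argument. It needs no singular subspace perturbation theorem, no column-wise recovery bound, and no concentration of quadratic forms. It yields a stronger estimate under fewer hypotheses. Their out-of-sample prediction theorem then follows from the triangle inequality, once its statement is corrected for the part of the model that the data cannot identify.
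\end{abstract}

\section{Introduction}

The subject of this note is linear regression in which the covariates are deterministic but are seen only through noise and erasures. The responses and the observed covariates are
\begin{equation}\label{eq:model}
y_i=\langle x_i,\beta^*\rangle+\eps_i,\qquad z_i=(x_i+w_i)\circ\pi_i .
\end{equation}
Here $x_i,\beta^*\in\R^p$ are fixed and unknown, $\eps_i$ and $w_i$ are noise, and $\circ$ is the entrywise product. The mask $\pi_i\in\{0,1\}^p$ records a missing entry as zero. There are $n$ labeled samples, and $p$ may exceed $n$.

PCR replaces the observed covariate matrix by a low-rank approximation and then runs least squares. Agarwal, Shah, and Shen \cite{ASS} answered two questions about it.
\begin{center}
\fbox{\parbox{0.88\linewidth}{
\textbf{Q1:} How far is the PCR estimate from the shortest parameter that generates the expected training responses?\\[2pt]
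\textbf{Q2:} How well does PCR predict at new covariates that are also fixed and corrupted?}}
\end{center}
Their analysis rests on recovering every column of the covariate matrix. We show that a bound on the noise in operator norm is enough.

\subsection{Contributions}

\emph{Model identification.} For Q1, we write the error exactly as a sum of three vectors and bound each by a product of norms. This proves Theorem 4.1 of \cite{ASS} in full, with the $\ell_1$-norm terms and one hypothesis removed. The identity is a special case of one due to Wedin \cite{Wedin}. Our contribution is to show that it suffices here.

\smallskip\noindent
\emph{Out-of-sample prediction.} For Q2, we deduce the bounds of Theorem 4.2 of \cite{ASS} with no further probabilistic tool. That theorem needs a correction: it is stated for the target $\langle x_i,\beta^*\rangle$, but its proof treats the target given by the minimum-norm parameter. Our theorem covers both targets. Section~\ref{sec:gap} shows that the correction cannot be avoided.

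\subsection{Organization}
Sections~\ref{sec:pcr} and \ref{sec:setup} give the estimator and the assumptions. Section~\ref{sec:results} states our theorems and derives those of \cite{ASS} from them. Section~\ref{sec:related} compares our argument with earlier ones, and Section~\ref{sec:conclusion} concludes. The two theorems are proved in the appendices. References to statements in \cite{ASS} are to its arXiv version.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. A matrix $M$ has pseudoinverse $M^\dagger$ and singular values $s_1(M)\ge s_2(M)\ge\cdots$, padded with zeros. Its singular value decomposition truncated to $k$ terms is $[M]_k$, so $\|M-[M]_k\|=s_{k+1}(M)$. The subgaussian norm of a random vector is $\|w\|_{\psi_2}=\sup_{\|v\|=1}\|\langle w,v\rangle\|_{\psi_2}$. The symbols $\wedge$ and $\vee$ mean minimum and maximum. The letter $C$ denotes an absolute constant that may change at each use, while $C_0$ and $C_1$ are fixed absolute constants.

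\section{Principal Component Regression}\label{sec:pcr}

\subsection{Observations}
We see $y=(y_1,\dots,y_n)^T$ and the matrix $Z\in\R^{n\times p}$ with rows $z_1,\dots,z_n$. We also see a test matrix $Z'\in\R^{m\times p}$ with rows $z_{n+1},\dots,z_{n+m}$, but not its responses. Let $\hr$ and $\hr'$ be the fractions of entries observed in $Z$ and $Z'$. Set $\tZ=Z/\hr$ and $\tZ'=Z'/\hr'$, with $0/0=0$.

\subsection{Description of Algorithm}
\emph{I: Model identification.} Given $k\le n\wedge p$, the estimate is $\hb=([\tZ]_k)^\dagger y$.

\smallskip\noindent
\emph{II: Out-of-sample prediction.} Given $\ell\le m\wedge p$, the prediction is $\widehat y'=[\tZ']_\ell\,\hb$. When the expected test responses are known to lie in $[-b,b]$, we let $\widehat y^{\,\rm trunc}$ be $\widehat y'$ with each entry clipped to that interval.

\section{Problem Setup}\label{sec:setup}

Let $X\in\R^{n\times p}$ and $X'\in\R^{m\times p}$ be the noiseless counterparts of $Z$ and $Z'$. Put $r=\rank(X)\ge1$, $r'=\rank(X')$, and $s_r=s_r(X)$.

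\subsection{Assumptions}
All the random elements $\eps_i$, $w_i$, $\pi_i$ in \eqref{eq:model} are mutually independent.

\begin{assumption}[Response noise]\label{a:eps}
Each $\eps_i$ has mean zero and $\|\eps_i\|_{\psi_2}\le\sigma$.
\end{assumption}

\begin{assumption}[Covariate noise and missing values]\label{a:w}
Each $w_i$ has mean zero and $\|w_i\|_{\psi_2}\le K$. The entries $\pi_{ij}$ are independent Bernoulli variables with mean $\rho\in(0,1]$.
\end{assumption}

\begin{assumption}[Bounded covariates]\label{a:x}
All entries of $X$ and $X'$ lie in $[-1,1]$.
\end{assumption}

These are the assumptions of \cite{ASS}. In particular, the coordinates of $w_i$ may be dependent. That paper also introduces a bound $\gamma^2$ on $\|\E\, w_iw_i^T\|$, which we use only to quote its results. We abbreviate $\kappa=K+1$.

\section{Main Results}\label{sec:results}

Let $\tb=X^\dagger X\beta^*$ be the projection of $\beta^*$ onto the row space of $X$. It is the shortest vector with $X\tb=X\beta^*$. As in \cite{ASS}, define
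\[
\snr=\frac{\rho\, s_r}{\sqrt n+\sqrt p}.
\]
Since $\rho\le1$ and $s_r\le\|X\|\le\sqrt{np}$, we have
\begin{equation}\label{eq:snr}
s_r^2\ge (n\vee p)\,\snr^2\qquad\text{and}\qquad \snr\le\rho\sqrt p .
\end{equation}

\subsection{Model Identification}

\begin{thm}\label{thm:id}
There is an absolute constant $C_0\ge8$ with the following property. Suppose Assumptions \ref{a:eps}--\ref{a:x} hold, $k=r$, and $\snr\ge C_0\kappa$. For every $t>0$, with probability at least $1-e^{-t}-2e^{-\sqrt{np}}$,
\begin{equation}\label{eq:id}
\|\hb-\tb\|^2\le\delta_t:=C\left\{\frac{\kappa^2\|\tb\|^2}{\snr^2}+\frac{\sigma^2(r+t)}{s_r^2}\right\}.
\end{equation}
Moreover, if $|\langle x_i,\beta^*\rangle|\le d$ for all $i\le n$, then
\begin{equation}\label{eq:norms}
\|\tb\|\le d\sqrt n/s_r\qquad\text{and}\qquad\|\tb\|_1\le d\sqrt{np}/s_r .
\end{equation}
\end{thm}

\noindent\emph{Interpretation.} The first term of $\delta_t$ is the cost of corrupting the covariates. The second is the usual least squares error in $r$ dimensions. Together with \eqref{eq:norms}, the next corollary is Theorem 4.1 of \cite{ASS}, without its hypothesis $\rho\ge c\log^2(np)/(np)$.

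\begin{cor}\label{cor:id}
Suppose Assumptions \ref{a:eps}--\ref{a:x} hold, $k=r$, and $\snr\ge C_0(K+1)(\gamma+1)$. With probability $1-O((np)^{-10})$,
\[
\|\hb-\tb\|^2\le C_{\rm noise}\log(np)\left\{\frac{\|\tb\|^2}{\snr^2}+\frac{\sqrt n\,\|\tb\|_1}{(n\vee p)\snr^2}+\frac{r(1\vee\|\tb\|_1^2)}{(n\vee p)\snr^2}+\frac{\|\tb\|_1^2}{\snr^4}\right\},
\]
where $C_{\rm noise}=C(K+1)^4(\gamma+1)^2(\sigma^2+1)$.
\end{cor}

\begin{proof}
Take $t=10\log(np)$ and note that $e^{-\sqrt{np}}=O((np)^{-10})$. By \eqref{eq:snr}, $p\ge64$, so $\log(np)\ge1$ and $r+t\le11r\log(np)$. By \eqref{eq:snr} again, the first and third terms above already dominate $\delta_t$.
\end{proof}

\subsection{Out-of-sample Prediction}

Define
\[
\MSE=\frac{\|\widehat y'-X'\beta^*\|^2}{m},\qquad
\MSE^{\rm trunc}=\frac{\|\widehat y^{\,\rm trunc}-X'\beta^*\|^2}{m},\qquad
B=\frac{\|X'(\beta^*-\tb)\|^2}{m}.
\]
The term $B$ vanishes under the subspace inclusion condition of \cite{ASS}, namely that the row space of $X'$ lies in that of $X$. It also vanishes for every $X'$ if $\beta^*=\tb$. Replacing $\beta^*$ by $\tb$ leaves the observed data unchanged. Hence the case $B=0$ includes prediction of $X'\tb$ for arbitrary $X'$.

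\begin{thm}\label{thm:pred}
Assume the hypotheses of Theorem~\ref{thm:id}, and let $\ell\ge r'$. For $t>0$ put $\alpha_t=e^{-t}+2e^{-\sqrt{np}}+2e^{-\sqrt{mp}}$. With probability at least $1-\alpha_t$,
\begin{equation}\label{eq:pred}
\MSE\le\Lambda_t:=2B+C\left\{p\,\delta_t+\frac{\kappa^2(1\vee p/m)}{\rho^2}\big(\|\tb\|^2+\delta_t\big)\right\}.
\end{equation}
If $|\langle x_i,\beta^*\rangle|\le b$ for all $i>n$, then $\E[\MSE^{\rm trunc}]\le\Lambda_t+4b^2\alpha_t$.
\end{thm}

\noindent\emph{Interpretation.} The singular values of $X'$ do not appear, and its rank may be overestimated. To compare with \cite{ASS}, we pass to the $\ell_1$-norm.

\begin{cor}\label{cor:pred}
Assume the hypotheses of Theorem~\ref{thm:pred}. Put $N=(n\wedge m)p$ and
\[
\Gamma=C\kappa^2(\sigma^2+1)\log(np)\left\{\frac{r(1\vee p/m)}{\rho^2\snr^2}+\frac{p}{\snr^4}\right\}\big(1\vee\|\tb\|_1^2\big).
\]
Then $\MSE\le2B+\Gamma$ with probability $1-O(N^{-10})$. If $|\langle x_i,\beta^*\rangle|\le b$ for all $i>n$, then $\E[\MSE^{\rm trunc}]\le2B+\Gamma+Cb^2N^{-10}$.
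\end{cor}

\begin{proof}
Take $t=10\log(np)$, so that $\alpha_t=O(N^{-10})$ and $r+t\le11r\log(np)$. For $i\le n$ we have $|\langle x_i,\beta^*\rangle|=|\langle x_i,\tb\rangle|\le\|\tb\|_1$. We may therefore use $d=\|\tb\|_1$ in \eqref{eq:norms}, and \eqref{eq:snr} then gives
\begin{equation}\label{eq:l2l1}
\|\tb\|\le\|\tb\|_1/\snr .
\end{equation}
From \eqref{eq:snr}, \eqref{eq:l2l1}, and $\kappa\le\snr$,
\[
p\,\delta_t\le C\left\{\frac{\kappa^2p\|\tb\|_1^2}{\snr^4}+\frac{\sigma^2r\log(np)}{\snr^2}\right\},\qquad
\|\tb\|^2+\delta_t\le C\,\frac{\|\tb\|_1^2+\sigma^2r\log(np)}{\snr^2}.
\]
Substituting into \eqref{eq:pred} gives $\Lambda_t\le2B+\Gamma$.
\end{proof}

Theorem 4.2 of \cite{ASS} assumes $\ell=r'$ and $\|\tb\|_1=\Omega(1)$, and has the same failure probability and the same remainder $Cb^2N^{-10}$. Each of its two bounds is a sum of nonnegative terms that include
\[
C(K+1)^6(\gamma+1)^4(\sigma^2+1)\log\big((n\vee m)p\big)\left\{\frac{r(1\vee p/m)}{\rho^2\snr^2}+\frac{n\vee p}{\snr^4}\right\}\|\tb\|_1^2 .
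\]
This expression dominates $\Gamma$ when $\|\tb\|_1=\Omega(1)$. So Corollary~\ref{cor:pred} gives both bounds whenever $B=0$. Their other terms, including those involving the test signal-to-noise ratio and the angle between the two row spaces, can be dropped.

\begin{cor}[Balanced spectrum]\label{cor:bal}
Assume the hypotheses of Theorem~\ref{thm:pred}. Suppose $B=0$, $s_r^2\ge c\,np/r$, and $|\langle x_i,\beta^*\rangle|\le d$ for all $i\le n$. Regard $c,d,r,\rho,K,\sigma$ as constants. For $t\ge1$, with probability at least $1-\alpha_t$,
\[
\MSE=O\left(\frac tn+\frac1{m\wedge p}\right).
\]
\end{cor}

\begin{proof}
Here $\snr^{-2}=O(1/n+1/p)$, and $\|\tb\|^2=O(1/p)$ by \eqref{eq:norms}. Hence $p\,\delta_t=O(t/n+1/p)$. Now use $1\vee p/m=p/(m\wedge p)$ in \eqref{eq:pred}.
\end{proof}

The prediction error thus tends to zero in probability as $n,m,p\to\infty$ at any relative speeds. The corresponding conclusion in \cite{ASS} requires $p=o(n(n\wedge m))$ and $n=o(p^2)$. Its authors suspected that the second restriction was due to their method.

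\subsection{Discussion}

\subsubsection{The Term $B$ Cannot Be Omitted}\label{sec:gap}
Theorem 4.2 of \cite{ASS} is printed with the target $X'\beta^*$ and without assuming $B=0$, while its proof bounds $\|\widehat y'-X'\tb\|$. The printed form is false in general.

To see this, take $n=m=p$ large and $\rho=1$. Let $X$ be the all-ones matrix, let every row of $X'$ be $e_1^T$, and let
\[
\beta^*=\mathbf 1/p+h(e_1-e_2),\qquad h>0 .
\]
Then $\snr=\sqrt n/2$, $\tb=\mathbf 1/p$, and $\|\tb\|_1=1$, so the hypotheses hold. Neither the data nor the printed high-probability bound depends on $h$. But every target equals $h+1/p$, so $\MSE\to\infty$ almost surely as $h\to\infty$. The bound in expectation fails too. With $b=h+1/p$, we get $\E[\MSE^{\rm trunc}]/h^2\to1$, whereas the printed bound divided by $h^2$ tends to $CN^{-10}$. The corollaries of \cite{ASS} that assume subspace inclusion are unaffected by this example.

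\subsubsection{Other Denoisers}
Lemma~\ref{lem:det} below applies to any estimate of $X$ that has rank at most $r$ and lies within $s_r/2$ of $X$ in operator norm. To treat another matrix completion method, or another pattern of missing entries, one only has to replace Lemma~\ref{lem:noise}, provided the estimate is independent of the response noise.

\section{Related works}\label{sec:related}

\subsection{Principal Component Regression}

\emph{The original proof.} The argument in \cite{ASS} splits the error along the estimated row space and its complement. One part is handled by the $\sin\Theta$ theorem. The other is handled by the optimality inequality for least squares and a bound on the largest column of $[\tZ]_r-X$. These steps use covariance concentration and the Hanson--Wright inequality, the latter for both kinds of noise.

We avoid them for three reasons. First, bounding $([\tZ]_r-X)\tb$ by the operator norm costs only $\kappa^2\|\tb\|^2/\snr^2$, a term that the theorem already contains. Second, an exact formula for the error has none of the cross terms that the optimality inequality creates. Third, centering $Z$ at $\hr X$ rather than $\rho X$ puts the noise, the mask, and the fluctuation of $\hr$ into a single subgaussian matrix. The bound \eqref{eq:norms} is taken from \cite{ASS}, which credits it to \cite{AAV}. Its consequence \eqref{eq:l2l1} is what makes the operator norm sufficient for Q2 as well.

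\smallskip\noindent
\emph{Later analyses.} The closest later work is by Agarwal, Harris, Whitehouse, and Wu \cite{AHWW}. They observed that a guarantee for PCR should not depend on the $\ell_1$-norm, and they proved such a guarantee for regularized PCR with adaptively collected data. Their proof uses the same splitting as \cite{ASS}, projector perturbation, and self-normalized martingales. Their bound contains the squared condition number of the design and a response-noise term of order $n/s_r^2$, so it does not imply Corollary~\ref{cor:id}.

Han and Shah \cite[Appendix E.2]{HS} and Agarwal, Dahleh, Shah, and Shen \cite[Section S8]{ADSS} bound the PCR error in related panel models, each through several auxiliary lemmas. In our notation, their bounds on $\|\hb-\tb\|$ keep a term of order $n^{-1/4}p^{-1/2}$, as does the balanced-spectrum bound in \cite{ASS}. For random designs without measurement error, Hucker and Wahl \cite{HW} start, as we do, from an exact expansion of the estimator.

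\subsection{Perturbation Theory and Random Matrices}
The tools we use are all classical. Identity \eqref{eq:wedin} is Wedin's decomposition of a difference of pseudoinverses \cite[Theorem 2.1]{Wedin} applied to $X\tb$, plus the response-noise term. We derive it directly. Hansen \cite{Hansen} studied truncated singular value solutions of least squares problems in the same tradition. The truncation bound \eqref{eq:trunc} is standard; see, for example, \cite{AM}. Lemma~\ref{lem:net} is the usual net argument, as in \cite[Theorem 4.4.5]{V}.

\section{Conclusion}\label{sec:conclusion}
The guarantees of \cite{ASS} for Q1 and Q2 depend on the corrupted covariates only through an operator norm. Like that paper, we assume that $X$ is exactly of low rank and that $k=r$. It remains to be seen whether an equally short argument can handle $k>r$, where the pseudoinverse of $[\tZ]_k$ is no longer controlled by $s_r$.

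\appendix

\section{Proof of Theorem~\ref{thm:id}}

We use Weyl's inequality $|s_i(M)-s_i(M')|\le\|M-M'\|$ \cite[Chapter IV]{SS} and the standard concentration facts in Appendix~\ref{app:conc}.

\medskip\noindent\emph{Key lemmas.} The first is deterministic.

\begin{lemma}\label{lem:det}
Let $A\in\R^{n\times p}$ satisfy $\rank(A)\le r$ and $\|A-X\|\le s_r/2$. Let $U$ have orthonormal columns whose span contains the columns of $A$. Then
\[
\|A^\dagger y-\tb\|\le\frac{2\|U^T\eps\|+3\|A-X\|\,\|\tb\|}{s_r}.
\]
\end{lemma}

The second assumes nothing about the size of $s_r$, so it will also apply to the test data.

\begin{lemma}\label{lem:noise}
Suppose Assumptions \ref{a:w} and \ref{a:x} hold, $\rho\ge8/\sqrt p$, and $k\ge\rank(X)$. With probability at least $1-2e^{-\sqrt{np}}$,
\[
\|[\tZ]_k-X\|\le C_1\kappa\,(\sqrt n+\sqrt p)/\rho .
\]
\end{lemma}

\noindent\emph{Completing the proof of Theorem~\ref{thm:id}.}
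Set $C_0=8\vee2C_1$ and $A=[\tZ]_r$. By \eqref{eq:snr}, $\rho\ge8/\sqrt p$. Lemma~\ref{lem:noise} then gives, with probability at least $1-2e^{-\sqrt{np}}$,
\[
\|A-X\|\le C_1\kappa\, s_r/\snr\le s_r/2 .
\]
Let $U\in\R^{n\times r}$ hold the top $r$ left singular vectors of $\tZ$. It is independent of $\eps$. Given $U$, the variable $\langle Uu,\eps\rangle$ is $C\sigma$-subgaussian for each unit $u\in\R^r$. Lemma~\ref{lem:net}, applied to the $r\times1$ matrix $U^T\eps$, gives $\|U^T\eps\|\le C\sigma\sqrt{r+t}$ with probability at least $1-e^{-t}$. Inserting both bounds in Lemma~\ref{lem:det} and squaring proves \eqref{eq:id}.

For \eqref{eq:norms}, note that $\|\tb\|\le\|X^\dagger\|\,\|X\beta^*\|\le d\sqrt n/s_r$ and $\|\tb\|_1\le\sqrt p\,\|\tb\|$. \qed

\subsection{Proof of Lemma~\ref{lem:det}}
Let $E=A-X$, and let $Q=I-A^\dagger A$ be the orthogonal projection onto the kernel of $A$. Since $\tb$ lies in the row space of $X$, we have $\tb=X^Ta$ with $a=(X^\dagger)^T\tb$ and $\|a\|\le\|\tb\|/s_r$. Since $QA^T=0$, we have $Q\tb=-QE^Ta$. Applying $A^\dagger$ to $y=A\tb-E\tb+\eps$ therefore gives
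\begin{equation}\label{eq:wedin}
A^\dagger y-\tb=A^\dagger\eps-A^\dagger E\tb+QE^Ta .
\end{equation}
By Weyl's inequality $s_r(A)\ge s_r/2$. As $\rank(A)\le r$, this means $\|A^\dagger\|\le2/s_r$. Also $A^\dagger\eps=A^\dagger UU^T\eps$. The three vectors on the right of \eqref{eq:wedin} thus have norms at most $2\|U^T\eps\|/s_r$, $2\|E\|\|\tb\|/s_r$, and $\|E\|\|\tb\|/s_r$. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}
Fix unit vectors $u\in\R^n$ and $v\in\R^p$. Put $g_{ij}=u_iX_{ij}v_j$, and let $\bar g$ be the average of these $np$ numbers. Then $\sum_{i,j}(g_{ij}-\bar g)^2\le\sum_{i,j}g_{ij}^2\le1$. Because $\hr\sum_{i,j}g_{ij}=\bar g\sum_{i,j}\pi_{ij}$ and $\sum_{i,j}(g_{ij}-\bar g)=0$,
\[
u^T(Z-\hr X)v=\sum_iu_i\langle w_i,\pi_i\circ v\rangle+\sum_{i,j}(\pi_{ij}-\rho)(g_{ij}-\bar g).
\]
Given the mask, the first sum is $CK$-subgaussian, since the $w_i$ are independent and $\|\pi_i\circ v\|\le1$. The second sum depends only on the mask and is $\frac12$-subgaussian by Hoeffding's lemma. Taking the expectation over the $w_i$ and then over the mask shows that the total is $C\kappa$-subgaussian.

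Lemma~\ref{lem:net} with $t=\sqrt{np}\le n+p$ now gives $\|Z-\hr X\|\le C\kappa(\sqrt n+\sqrt p)$ with probability at least $1-e^{-\sqrt{np}}$. By the Chernoff bound and $\rho\ge8/\sqrt p$, we have $\Pb(\hr<\rho/2)\le e^{-np\rho/8}\le e^{-\sqrt{np}}$. Outside the two exceptional events,
\[
\|\tZ-X\|=\|Z-\hr X\|/\hr\le C\kappa(\sqrt n+\sqrt p)/\rho .
\]
Finally $s_{k+1}(X)=0$, so Weyl's inequality gives
\begin{equation}\label{eq:trunc}
\|[\tZ]_k-X\|\le s_{k+1}(\tZ)+\|\tZ-X\|\le2\|\tZ-X\| .
\end{equation}
This proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:pred}}

\emph{Bound in high probability.} Let $A'=[\tZ']_\ell$. Apply Theorem~\ref{thm:id} to the training data and Lemma~\ref{lem:noise} to the test data, recalling that $\rho\ge8/\sqrt p$. With probability at least $1-\alpha_t$,
\[
\|\hb-\tb\|^2\le\delta_t\qquad\text{and}\qquad\frac{\|A'-X'\|^2}{m}\le\frac{4C_1^2\kappa^2(1\vee p/m)}{\rho^2}.
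\]
Now write
\[
\widehat y'-X'\beta^*=X'(\tb-\beta^*)+X'(\hb-\tb)+(A'-X')\hb .
\]
We have $\|X'\|^2\le mp$ and $\|\hb\|^2\le2\|\tb\|^2+2\delta_t$. The inequality $\|f_1+f_2+f_3\|^2\le2\|f_1\|^2+4\|f_2\|^2+4\|f_3\|^2$ gives \eqref{eq:pred}.

\smallskip\noindent
\emph{Bound in expectation.} Clipping to $[-b,b]$ cannot increase the distance to a target in $[-b,b]$. Hence $\MSE^{\rm trunc}\le\MSE\wedge4b^2$. This is at most $\Lambda_t$ on the event above and at most $4b^2$ off it. \qed

\section{Helpful Concentration Inequalities}\label{app:conc}

Call a real random variable $\xi$ \emph{$\tau$-subgaussian} if $\E e^{\lambda\xi}\le e^{\lambda^2\tau^2/2}$ for all $\lambda\in\R$. Markov's inequality then gives $\Pb(\xi>x)\le e^{-x^2/(2\tau^2)}$ for $x>0$. If the $\xi_i$ are independent and $\tau$-subgaussian, multiplying their moment generating functions shows that $\sum_ia_i\xi_i$ is $\tau\|a\|$-subgaussian. We quote four textbook facts.
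\begin{enumerate}
\item A mean-zero variable with $\|\xi\|_{\psi_2}\le K$ is $CK$-subgaussian \cite[Proposition 2.5.2]{V}.
\item (Hoeffding's lemma.) A mean-zero variable with values in an interval of length one is $\frac12$-subgaussian \cite[Lemma 2.2]{BLM}.
\item (Chernoff bound.) A binomial variable $S$ with mean $\mu$ satisfies $\Pb(S\le\mu/2)\le e^{-\mu/8}$ \cite[Theorem 4.5]{MU}.
\item The unit sphere of $\R^q$ contains a $\frac14$-net with at most $9^q$ points \cite[Corollary 4.2.13]{V}.
\end{enumerate}

\begin{lemma}\label{lem:net}
Let $M$ be a random $q_1\times q_2$ matrix such that $u^TMv$ is $\tau$-subgaussian for all unit vectors $u,v$. For $t>0$, with probability at least $1-e^{-t}$, we have $\|M\|\le5\tau\sqrt{q_1+q_2+t}$.
\end{lemma}

\begin{proof}
Fix $\frac14$-nets of the two spheres as in fact 4. Moving unit vectors $u,v$ to their nearest net points changes $u^TMv$ by at most $\|M\|/2$. So $\|M\|$ is at most twice the maximum of $u^TMv$ over the nets. By a union bound, that maximum exceeds $\frac52\tau\sqrt{q_1+q_2+t}$ with probability at most $9^{q_1+q_2}e^{-25(q_1+q_2+t)/8}\le e^{-t}$.
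\end{proof}

\end{document}
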